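\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\begin{document}
\title{The nonlocal Stefan problem via optimal stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chu, Kim, Kim and Nam obtained global weak solutions of the nonlocal melting and freezing problems from an optimal transport problem for stable processes with a free target. We give a short proof of their three main theorems. The temperature is the derivative of an optimal stopping value with respect to its time horizon, and we compute this derivative by shortening and prolonging a single stopping rule. Time reversal then produces the particle system, and the comparison principle shows that it is optimal. The proof needs no duality, embedding theorem or regularity theory, and it also covers recurrent processes.
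\end{abstract}

\maketitle

\section{Introduction}

Melting ice and freezing supercooled water are both modeled by a balance law between an enthalpy $h$ and a temperature variable $\eta\ge0$, which is positive in the liquid. Let heat diffuse by the fractional Laplacian $A:=(-\Delta)^s$, $0<s<1$. The freezing problem is
\begin{equation}\tag{$St_1$}\label{St1}
\p_th+A\eta=0,\qquad h=\eta-1\ \text{ on }\{\eta>0\},
\end{equation}
and the melting problem is
\begin{equation}\tag{$St_2$}\label{St2}
\p_th+A\eta=0,\qquad h=\eta+1\ \text{ on }\{\eta>0\}.
\end{equation}
Since heat can jump into the solid, $h$ also varies on $\{\eta=0\}$; see Definition~\ref{def:weak}. Melting has the closed form
\begin{equation}\tag{$St_h$}\label{Sth}
\p_th+A(h-1)_+=0,
\end{equation}
studied in \cite{AC,dTEV}. Freezing is unstable, and a further condition is needed to select a solution.

\medskip

Chu, Kim, Kim and Nam \cite{CKKN} solved both problems by stopping a cloud of stable particles optimally, extending the Brownian theory of \cite{GKP19,KK}. They first treat a fixed target distribution, using duality and dual attainment from \cite{GKP21}. They identify the resulting barrier with a second one, defined by Riesz potentials, and describe the stopped particles in terms of $\eta$. They then free the target, adapting the monotonicity, universality and saturation arguments of \cite{KK}.

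\medskip

The purpose of this paper is to reach the same conclusions without these steps. We write down the barrier at the outset and verify that its hitting time is the optimizer.

\subsection{Main results and ideas of the proof}

Let $X$ be the isotropic $2s$-stable process in $\R^d$, with generator $-A$. We write $\R^+=[0,\infty)$ and $\PP^\mu=\int\PP^x\mu(x)\,dx$, and we identify measures with their densities.

\begin{assumption}
Throughout, $d\ge1$, $0<s<1$, and:
\begin{enumerate}
\item $0\le\mu\in L^\infty(\R^d)$ is nonzero and has compact support;
\item $0\le f\in L^\infty(\R^d)$, and $f\ge\delta>0$ outside a compact set;
\item $L\ge0$ and $\p_tL$ are bounded and continuous on $\R^+\times\R^d$, and $L$ is strictly increasing in $t$ (Type (I)) or strictly decreasing in $t$ (Type (II)).
\end{enumerate}
\end{assumption}

A randomized stopping time is a stopping time for the filtration enlarged, at time zero, by an independent uniform variable. Two of them are identified if they have the same joint law with $X$. We call $\sigma$ \emph{admissible} if $\E^\mu\sigma<\infty$ and the distribution of $X_\sigma$ under $\PP^\mu$ is at most $f$. The free target problem is
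\[
\mathcal P_f(\mu):=\inf\{\mathcal C(\sigma):\sigma\text{ admissible}\},\qquad
\mathcal C(\sigma):=\E^\mu\int_0^\sigma L(t,X_t)\,dt .
\]
In \cite{CKKN} competitors must also stop by the exit time $\tau_B$ of some ball $B$. Our optimizer does so, and therefore solves that problem too. A set $R\subset\R^+\times\R^d$ is a \emph{forward} (resp.\ \emph{backward}) \emph{barrier} if its time sections increase (resp.\ decrease).

\begin{theorem}[Free target problem]\label{th:target}
$\mathcal P_f(\mu)$ has a unique optimizer $\tau$, and $\tau\le\tau_B$ for a ball $B$ depending only on $\mu,f,d,s$. Let $\nu\le f$ be the distribution of $X_\tau$.
\begin{itemize}
\item[(a)] For Type (I), $\tau$ is the hitting time of a forward barrier $R$. For Type (II), the mass $\mu\wedge f$ stops at time zero, and the rest stops on hitting a backward barrier $R$.
\item[(b)] $R$ is closed.
\item[(c)] $\nu$ is the same for all costs of either type.
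\item[(d)] $\nu=f$ a.e.\ on $\{x:(t,x)\notin R\text{ for some }t>0\}$.
\item[(e)] $\nu=\mu-Au$, where $u$ is the unique solution of
\begin{equation}\label{elliptic}
\min\{Au+f-\mu,\,u\}=0,\qquad \lim_{|x|\to\infty}u(x)=0 .
\end{equation}
\end{itemize}
\end{theorem}

The \emph{Eulerian variables} of $\tau$ are the density $\eta(t,\cdot)$ of the particles still moving at time $t$, and the distribution $\rho$ of $(\tau,X_\tau)$. We write $\rho(I,\cdot)$ for the spatial distribution of the particles stopped at times in $I$. As in the proofs of \cite{CKKN}, the support of $\mu$ means $\{\mu>0\}$ below, and sets are compared up to Lebesgue null sets.

\begin{theorem}[Melting]\label{th:melt}
Suppose that $\mu>1$ on its support. Take $f\equiv1$ and a Type (II) cost, and set $h(t,\cdot):=\eta(t,\cdot)+\rho([0,t),\cdot)$.
\begin{itemize}
\item[(a)] $(h,\eta)$ is the unique weak solution of \eqref{St2} with $h(0,\cdot)=\mu$, $\eta(0,\cdot)=(\mu-1)_+$ and $\bigcap_{t>0}\{\eta(t,\cdot)>0\}=\{\mu>0\}$.
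\item[(b)] $w(t,x):=\int_0^t\eta(r,x)\,dr$ is the unique weak solution of
\[
\min\{\p_tw+Aw+1-\mu,\,w\}=0,\qquad w(0,\cdot)=0 .
\]
\item[(c)] $h$ is the unique weak solution of \eqref{Sth} with initial data $\mu$.
\item[(d)] $\|h(t,\cdot)-\nu\|_{L^1}\le Ce^{-\gamma t}$ for all $t\ge0$, where $C,\gamma>0$ depend only on $\mu,d,s$.
\end{itemize}
\end{theorem}

\begin{theorem}[Freezing]\label{th:freeze}
Let $G\supset\{0<\mu\le1\}$ be bounded and open. Take $f=1-\chi_G$ and a Type (I) cost, and set $h(t,\cdot):=\eta(t,\cdot)-\rho((t,\infty),\cdot)-\chi_G$.
\begin{itemize}
\item[(a)] $(h,\eta)$ is the unique weak solution of \eqref{St1} with $\eta(0,\cdot)=\mu$ whose insulated region $\Sigma(\eta):=\bigcap_{t>0}\{\eta(t,\cdot)>0\}$ is $G$.
\item[(b)] The initial domain $\bigcup_{t>0}\{\eta(t,\cdot)>0\}$ equals $\{u>0\}$, with $u$ from \eqref{elliptic}, and contains the support of $\mu$.
\item[(c)] $w(t,x):=\int_t^\infty\eta(r,x)\,dr$ solves
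\[
\min\{\p_tw+Aw+\nu,\,w\}=0,\qquad w(0,\cdot)=(-\Delta)^{-s}(\mu-\nu).
\]
\item[(d)] If $\mu>1$ on its support and $G=\emptyset$, then $(h,\eta)$ is the unique weak solution of \eqref{St1} with $\eta(0,\cdot)=\mu$ that vanishes in finite time. It vanishes for $t\ge\|u\|_\infty$.
\end{itemize}
\end{theorem}

These are Theorems 1.1--1.3 of \cite{CKKN}, without the transience assumption $2s<d$ made there. Our proof of Theorem~\ref{th:melt}(b)--(d) also allows an initial mushy region $\{0<\mu\le1\}$. The term $-\chi_G$ in Theorem~\ref{th:freeze} is absent from \cite[(1.1)]{CKKN}. It is needed for $h=\eta-1$ to hold on $G$, and our $h$ is the enthalpy used in \cite[Section 7]{CKKN}.

\medskip

Both types are handled by one optimal stopping problem,
\begin{equation}\label{value}
w(t,x):=\sup_{\theta\le t}J_t(x,\theta),\qquad
J_t(x,\theta):=\E^x\Big[\int_0^\theta g(X_r)\,dr+w_0(X_t)\chi_{\{\theta=t\}}\Big].
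\end{equation}
We take $(g,w_0)=(\mu-f,0)$ for Type (II), which produces $u$ and $\nu$, and then $(g,w_0)=(-\nu,u)$ for Type (I). The barrier is $R=\{w=0\}$. To first order, moving the horizon $t$ affects only the paths that survive up to it. Read backwards, these are the paths of particles that have not yet hit $R$. Hence $\p_tw=\pm\eta$, by Proposition~\ref{key}. The time-integrated density of any competitor is a supersolution of the obstacle problem solved by $w$, and the cost increases with that function. This gives optimality.

\medskip

Several ideas come from work on embeddings with a fixed target. The closest is by De Angelis \cite{DA}, following McConnell \cite{Mc}. For backward barriers and one-dimensional Brownian motion, he expresses the time derivative of a value function through a killed transition density, and then reverses time; see also \cite{DL}. His proof studies the stopping boundaries and the continuity of this derivative. Our observation is that the identity is needed only for almost every $t$. There it follows from the envelope principle (cf.\ \cite{MS}), with no information on the free boundary, in any dimension and for both types.

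For forward barriers, the link with optimal stopping appears in \cite{CW,COT}, and \cite{BCGH} explains the symmetry between the two kinds of barrier. Gassiat, Oberhauser and Zou \cite{GOZ} treat forward barriers for a class of transient Markov processes that includes stable ones, starting from Rost's embedding theorem \cite{Rost}. Pointwise minimality of potentials goes back to \cite{Rost}, and its proof by regarding competitors as supersolutions appears in \cite{GOR}. Integrating the temperature in time is Duvaut's transform \cite{Du}.

\medskip

Apart from textbook facts, we quote one result: uniqueness of bounded solutions of \eqref{Sth}, which is also quoted in \cite{CKKN}. It is used only for the word ``unique'' in Theorem~\ref{th:melt}(c).

\section{Preliminaries}

\subsection{The stable process}
We use the following standard facts; see \cite{Be}. All filtrations satisfy the usual conditions. The process $X$ is c\`adl\`ag, with L\'evy measure $c|y|^{-d-2s}dy$. Its semigroup is $P_t\phi=p_t*\phi$, where $p_t$ is even, positive, bounded and continuous. By scaling, $t\mapsto p_t$ is continuous from $(0,\infty)$ to $L^1$. The process is \emph{quasi-left continuous}: $X_{\sigma_n}\to X_\sigma$ a.s.\ if the stopping times $\sigma_n$ increase to a bounded $\sigma$. Dynkin's formula says that $\varphi(X_t)+\int_0^tA\varphi(X_r)\,dr$ is a martingale for $\varphi\in C_b^2$.

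For an open set $U$, let $\tau_U:=\inf\{t\ge0:X_t\notin U\}$. If $B$ is a ball and $e^{-\gamma}:=\PP^0(|X_1|<\operatorname{diam}B)<1$, independence of the unit time increments gives
\begin{equation}\label{tail}
\PP^x(\tau_B\ge t)\le e^{-\gamma(t-1)}\qquad\text{for all }x\text{ and }t\ge0 .
\end{equation}
On $L^1+L^\infty$, the operator $A$ acts in the sense of distributions. We abbreviate $v(t,\cdot)$ to $v(t)$.

\begin{lemma}\label{dynkin}
If $z\in L^1$ and $Az\in L^\infty$, then $z$ has a bounded continuous version, and $z(X_t)+\int_0^tAz(X_r)\,dr$ is a martingale under every $\PP^x$.
\end{lemma}

\begin{proof}
Apply Dynkin's formula to mollifications of $z$ and pass to the limit:
\begin{equation}\label{duhamel}
z=P_tz+\int_0^tP_r(Az)\,dr\quad\text{a.e.}
\end{equation}
The right side is bounded and continuous for $t>0$. For this version \eqref{duhamel} holds everywhere, and the Markov property gives the martingale.
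\end{proof}

In particular, suppose that $v(t)\in L^1$ for all $t\ge0$, that $\|v(t)-v(t')\|_\infty\le C|t-t'|$, and that $Av(t)\in L^\infty$ for a.e.\ $t$. Then $v$ has a jointly continuous version, bounded on bounded time intervals. We always use that version.

\begin{lemma}[Time reversal]\label{reversal}
Let $w\ge0$ be continuous on $\R^+\times\R^d$, and let $t>0$. Let $\Gamma$ be the event that $w(r,X_r)>0$ for all $r\in(0,t)$, and $\Gamma'$ the event that $w(t-r,X_r)>0$ for all $r\in(0,t)$. For Borel $\phi,\psi\ge0$,
\[
\int\phi(x)\,\E^x[\psi(X_t);\Gamma]\,dx=\int\psi(x)\,\E^x[\phi(X_t);\Gamma']\,dx .
\]
\end{lemma}

\begin{proof}
Let $I=[0,t]\cap t\mathbb Q$. Since $p_r$ is even, $(X_r)_{r\in I}$ and $(X_{t-r})_{r\in I}$ have the same distribution under $\int\PP^x\,dx$. So it suffices to show that a.s.
\[
\Gamma=\bigcap_{n\ge3}\Big\{\inf\{w(r,X_r):r\in I,\ t/n\le r\le t-t/n\}>0\Big\},
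\]
and to apply the same identity to $w(t-\cdot,\cdot)$. Right continuity gives $\supset$. If the $n$th infimum is zero, the stopping times $t\wedge\inf\{r\ge t/n:w(r,X_r)\le1/k\}$ increase with $k$ to some $\sigma\le t-t/n$. Then $w(\sigma,X_\sigma)=0$ by quasi-left continuity, so $\Gamma$ fails.
\end{proof}

The next two lemmas are standard. Their proofs are in Appendix~\ref{app}.

\begin{lemma}[Irreducibility]\label{irred}
If $U$ is open, $x\in U$, $t>0$, and $F\subset U$ has positive measure, then $\PP^x(X_t\in F,\ t<\tau_U)>0$.
\end{lemma}

\subsection{Obstacle problems}
A \emph{(weak) solution} of
\begin{equation}\label{obstacle}
\min\{\p_tw+Aw-g,\,w\}=0
\end{equation}
is a continuous $w\ge0$ on $\R^+\times\R^d$, bounded on bounded time intervals, such that $\p_tw+Aw\ge g$ in distributions for $t>0$, with equality on $\{w>0\}$. Solutions of \eqref{elliptic} are defined in the same way. For the solutions in our theorems $\p_tw$, $Aw$ and $Au$ are bounded, so the equations also hold a.e.

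\begin{lemma}[Comparison]\label{comparison}
Let $w$ solve \eqref{obstacle}. Let $v\ge0$ be continuous and bounded on bounded time intervals, with $v(0)\ge w(0)$ and $\p_tv+Av\ge g$ on $\{w>0,\ t>0\}$. Then $v\ge w$. In particular a solution of \eqref{obstacle} is determined by its initial data. Likewise, \eqref{elliptic} has at most one solution.
\end{lemma}

\subsection{Eulerian variables}
Let $\sigma$ be a randomized stopping time with $\E^\mu\sigma<\infty$. Let $\rho^\sigma$ and $\nu^\sigma$ be the distributions of $(\sigma,X_\sigma)$ and $X_\sigma$. The measure $\PP^\mu(X_t\in\cdot\,,\ \sigma>t)$ has a density $\eta^\sigma(t)\le P_t\mu\le\|\mu\|_\infty$, and $\iint\eta^\sigma=\E^\mu\sigma$. Put
\[
W^\sigma(t):=\int_0^t\eta^\sigma(r)\,dr,\qquad V^\sigma(t):=\int_t^\infty\eta^\sigma(r)\,dr,\qquad u^\sigma:=V^\sigma(0).
\]
Apply Dynkin's formula to a test function between the times $0$, $t\wedge\sigma$ and $\sigma$. For every $t\ge0$, this gives
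\begin{align}
\eta^\sigma(t)+AW^\sigma(t)&=\mu-\rho^\sigma([0,t],\cdot),\label{eqW}\\
-\eta^\sigma(t)+AV^\sigma(t)&=-\rho^\sigma((t,\infty),\cdot),\label{eqV}\\
Au^\sigma&=\mu-\nu^\sigma.\label{equ}
\end{align}
The left sides of the first two lines are $(\p_t+A)W^\sigma$ and $(\p_t+A)V^\sigma$. If $\sigma$ is admissible, then $W^\sigma$, $V^\sigma$ and $u^\sigma$ are bounded and continuous by Lemma~\ref{dynkin}.

\section{Construction of the Barrier Set}\label{sec:barrier}

Let $g$ be bounded and Borel. Let $w_0\ge0$ be continuous and compactly supported, with $Aw_0\in L^\infty$. Define $w$ by \eqref{value}, where $\theta$ ranges over stopping times of $X-X_0$. Then $w(0)=w_0$, and the choice $\theta=0$ shows that $w\ge0$. Set
\[
m:=g-Aw_0,\qquad D:=\{w>0\},\qquad D_t:=\{w(t,\cdot)>0\},\qquad R:=\{w=0\}.
\]
We use the times at which $R$ is hit going forward and backward:
\[
T:=\inf\{r>0:(r,X_r)\in R\},\qquad
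\theta_t:=t\wedge\inf\{r\in[0,t):(t-r,X_r)\in R\}.
\]

\subsection{Moving the horizon}
Let $\theta\le t$ be a stopping time. By Lemma~\ref{dynkin}, $w_0(X_r)+\int_0^r(g-m)(X_q)\,dq$ is a martingale.

\emph{Shortening.} For $0<a\le t$, let $\theta^-=\theta\wedge(t-a)$. Since $w_0\ge0$,
\[
w_0(X_t)\chi_{\{\theta=t\}}-w_0(X_{t-a})\chi_{\{\theta^-=t-a\}}\le w_0(X_\theta)-w_0(X_{\theta^-}).
\]
Optional sampling therefore gives
\begin{equation}\label{short}
J_t(x,\theta)-J_{t-a}(x,\theta^-)\le\int_{t-a}^t\E^x[m(X_r);\theta>r]\,dr .
\end{equation}

\emph{Prolonging.} For $a>0$, let $\theta^+=\theta+a\chi_\Lambda$ with $\Lambda=\{\theta=t\}$. The same martingale gives
\begin{equation}\label{long}
J_{t+a}(x,\theta^+)-J_t(x,\theta)=\int_t^{t+a}\E^x[m(X_r);\Lambda]\,dr .
\end{equation}
If $w_0=0$, then \eqref{long} also holds with $\Lambda=\{\theta=t,\ m(X_t)>0\}$.

\medskip

Taking suprema over $\theta$ in \eqref{short} and \eqref{long} shows that $w$ is Lipschitz in $t$, with constant $\|m\|_\infty$. Moreover, for every $\theta$,
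\begin{equation}\label{equi}
|J_t(x,\theta)-J_t(y,\theta)|\le\int_0^t\!\!\int|g(x+z)-g(y+z)|\,p_r(z)\,dz\,dr+\|w_0(x+\cdot)-w_0(y+\cdot)\|_\infty .
\end{equation}
The right side tends to $0$ as $y\to x$, since $g$ is bounded and translation is continuous in $L^1_{\rm loc}$. Thus $w$ is continuous and $R$ is closed.

The following is the usual verification argument of optimal stopping (cf.\ \cite{PS}).

\begin{lemma}\label{verify}
We have $w(t,x)=J_t(x,\theta_t)$, and $w$ solves \eqref{obstacle}.
\end{lemma}

\begin{proof}
Let $0<a\le t$ and $\e>0$. By \eqref{equi}, $\R^d$ splits into countably many Borel sets, on each of which a single rule is $\e$-optimal for the horizon $t-a$. Waiting until time $a$ and then applying these rules gives, as $\e\to0$,
\[
k_a(t,x):=\frac1a\Big(w(t)-P_aw(t-a)-\int_0^aP_rg\,dr\Big)(x)\ge0 .
\]
Hence $M_r:=w(t-r,X_r)+\int_0^rg(X_q)\,dq$, $0\le r\le t$, is a bounded right continuous supermartingale. For every $\theta\le t$,
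\begin{equation}\label{gap}
J_t(x,\theta)+\E^x[w(t-\theta,X_\theta);\theta<t]=\E^xM_\theta\le w(t,x).
\end{equation}
Let $\vartheta_n$ be a maximizing sequence, and let $\theta^\e:=t\wedge\inf\{r:w(t-r,X_r)\le\e\}$. By \eqref{gap}, $\E^xM_{\vartheta_n}\to w(t,x)$ and $\PP^x(\vartheta_n<\theta^\e)\to0$. Therefore
\[
\E^xM_{\theta^\e}=\lim_n\E^xM_{\theta^\e\wedge\vartheta_n}\ge\lim_n\E^xM_{\vartheta_n}=w(t,x).
\]
As $\e\downarrow0$, quasi-left continuity gives $\theta^\e\uparrow\theta_t$ and $M_{\theta^\e}\to M_{\theta_t}$. Since $w(t-\theta_t,X_{\theta_t})=0$ on $\{\theta_t<t\}$, we conclude that $J_t(x,\theta_t)=\E^xM_{\theta_t}=w(t,x)$.

It follows that $\E^xM_{\theta_t\wedge a}=w(t,x)$. On $\{\theta_t<a\}$ we have $M_{\theta_t}-M_a\le a\|g\|_\infty$, because $w\ge0$. So
\[
0\le k_a(t,x)=\frac1a\,\E^x[M_{\theta_t\wedge a}-M_a]\le\|g\|_\infty\,\PP^x(\theta_t<a).
\]
As $a\downarrow0$, $k_a\to\p_tw+Aw-g$ in distributions, as one sees by moving $P_a$ onto the test function. The upper bound tends to zero at every $(t,x)\in D$, by right continuity of the paths. This proves \eqref{obstacle}.
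\end{proof}

\subsection{The time derivative}
For $t>0$ and bounded Borel $\phi$, define
\[
Q_t\phi(x):=\E^x[\phi(X_t);\theta_t=t].
\]
This function vanishes off $D_t$. The next statement is the main step of the paper.

\begin{proposition}\label{key}\leavevmode
\begin{itemize}
\item[(i)] For every $x$ and a.e.\ $t$, $\p_tw(t,x)=Q_tm(x)$. If $w_0=0$, then also $\p_tw(t,x)=Q_t(m_+)(x)$.
\item[(ii)] For $\phi\ge0$ and every $t>0$, $Q_t\phi$ is the density of $\PP^\phi(X_t\in\cdot\,,\ T>t)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $t>0$ be a point of differentiability of the Lipschitz function $w(\cdot,x)$. First, $\E^x|m(X_r)-m(X_t)|\to0$ as $r\to t$. This is clear for continuous $m$. The general case follows by approximating $m$ in $L^1(p_t(\cdot-x))$, since $\|p_r-p_t\|_1\to0$.

Now insert the optimal rule $\theta_t$ in \eqref{short} and \eqref{long}:
\begin{align*}
w(t,x)-w(t-a,x)&\le\int_{t-a}^t\E^x[m(X_r);\theta_t>r]\,dr,\\
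w(t+a,x)-w(t,x)&\ge\int_t^{t+a}\E^x[m(X_r);\Lambda]\,dr .
\end{align*}
Divide by $a$ and let $a\downarrow0$. Since $\{\theta_t>r\}\downarrow\{\theta_t=t\}$ as $r\uparrow t$,
\[
\E^x[m(X_t);\Lambda]\le\p_tw(t,x)\le Q_tm(x).
\]
For the first choice of $\Lambda$, the left side is $Q_tm(x)$. For the second it is $Q_t(m_+)(x)\ge Q_tm(x)$. In both cases equality holds throughout.

(ii) In the notation of Lemma~\ref{reversal}, $\{T>t\}=\Gamma\cap\{X_t\in D_t\}$ and $\{\theta_t=t\}=\Gamma'\cap\{X_0\in D_t\}$. Apply that lemma to $\phi$ and $\psi\chi_{D_t}$.
\end{proof}

\section{Optimal Target Problem}

We construct a candidate $\tau$ for each type and then prove that it is optimal. We omit the superscript $\tau$ from its Eulerian variables. First we confine the moving particles to a ball.

\begin{lemma}\label{bump}
There is $0\le b\in C_c^\infty(\R^d)$ with $Ab\ge\mu-f$.
\end{lemma}

\begin{proof}
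Fix $\zeta\in C_c^\infty$ with $0\le\zeta\le1$ and $\zeta=1$ on the unit ball. By the integral formula for $A$, there are $c,C>0$ such that $A\zeta(y)\ge c$ for $|y|\le1$, and $A\zeta(y)\ge-C/|y|$ for $|y|>1$. Summing a geometric series, we find that $\sum_{j=0}^{n-1}(A\zeta)(2^{-j}y)$ is at least $-2C$ everywhere. It is at least $nc$ for $|y|\le1$. Choose $r_0$ such that $\mu-f\le-\delta$ for $|x|>r_0$, and take
\[
b(x):=\frac{\delta}{2C}\sum_{j=0}^{n-1}(2^jr_0)^{2s}\,\zeta\Big(\frac{x}{2^jr_0}\Big)
\]
with $n$ so large that $\delta nc/(2C)\ge\|\mu\|_\infty$.
\end{proof}

From now on, $B$ is an open ball containing the closed supports of $b$ and $\mu$.

\subsection{The candidate for Type (II)}\label{sec:II}
Apply Section~\ref{sec:barrier} with $g=\mu-f$ and $w_0=0$. Let $\tau=0$ with probability $\frac{\mu\wedge f}{\mu}(X_0)$, and let $\tau=T$ otherwise. The particles that use $T$ start from $\eta_0:=(\mu-f)_+$.

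By Dynkin's formula, $J_t(x,\theta)\le\E^x\int_0^\theta Ab(X_r)\,dr\le b(x)$. Hence $w\le b$, so that $D_t\subset B$ and $\tau,\theta_t\le\tau_B$. Proposition~\ref{key} gives
\[
\eta(t)=Q_t\eta_0,\qquad \p_tw=\eta,\qquad W^\tau=w .
\]
In particular $R$ is a backward barrier. Comparing \eqref{eqW} with \eqref{obstacle}, we get for a.e.\ $t$
\begin{equation}\label{sat}
\rho([0,t],\cdot)\le f,\qquad\text{with equality a.e.\ on }D_t .
\end{equation}
By \eqref{tail}, $\eta(t)\le\|\mu\|_\infty e^{-\gamma(t-1)}$. So $w(t)$ increases uniformly to a continuous function $u=u^\tau\le b$. Put $\nu:=\nu^\tau$ and $E:=\{u>0\}=\bigcup_{t>0}D_t$. By \eqref{equ} and \eqref{sat},
\begin{equation}\label{target}
Au=\mu-\nu,\qquad \nu\le f,\qquad \nu=f\ \text{ a.e.\ on }E .
\end{equation}
Thus $\tau$ is admissible and $u$ solves \eqref{elliptic}.

Since $\rho(\{0\},\cdot)\le\mu\wedge\nu\le\mu\wedge f$, the mass stopped at time zero is exactly $\mu\wedge f$. Hence $\int\eta(r)\to\int\eta_0$ as $r\downarrow0$. As $\eta(r)\le P_r\eta_0$, it follows that $\eta(r)\to\eta_0$ in $L^1$. But $\eta(r)$ vanishes off $D_t$ for $r\le t$, so
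\begin{equation}\label{start}
\{\mu>f\}\subset\bigcap_{t>0}D_t\subset E\quad\text{up to a null set.}
\end{equation}

\subsection{The candidate for Type (I)}\label{sec:I}
Keep $u$, $\nu$ and $E$. Apply Section~\ref{sec:barrier} anew with $g=-\nu$ and $w_0=u$, so that $m=-\mu$. Let $\tau=T$. Proposition~\ref{key} gives
\[
\eta(t)=Q_t\mu,\qquad \p_tw=-\eta .
\]
Hence $R$ is a forward barrier, $\bigcup_{t>0}D_t=D_0=E\subset B$, and $\tau,\theta_t\le\tau_B$. Before time $\theta_t$ the process lies in $E$, where $\nu=f$ a.e. So Lemma~\ref{verify} gives
\begin{equation}\label{extinct}
0\le w(t,x)\le\big(\|u\|_\infty-t\inf f\big)\,\PP^x(\theta_t=t).
\end{equation}
By \eqref{tail}, $w(t)\to0$ as $t\to\infty$. Therefore $V^\tau=w$ and $u^\tau=u$. Now \eqref{equ} gives $\nu^\tau=\nu$, so $\tau$ is admissible.

Note also that $\PP^\mu(X_0\notin E,\ T>t)\le\int_EP_t(\mu\chi_{E^c})\to0$ as $t\downarrow0$. Thus for this type $\tau=\inf\{t\ge0:(t,X_t)\in R\}$ a.s.

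\subsection{Optimality and uniqueness}

\begin{proof}[Proof of Theorem~\ref{th:target}]
The candidates have properties (a), (b), (d) and (e), and their common target $\nu$ does not involve $L$. It remains to show that each is the only optimizer for costs of its type.

Let $\sigma$ be admissible. Put $w^\sigma=V^\sigma$ for Type (I) and $w^\sigma=W^\sigma$ for Type (II), so that $w^\tau=w$. We claim that
\begin{equation}\label{minimal}
u^\sigma\ge u\qquad\text{and}\qquad w^\sigma\ge w .
\end{equation}
By \eqref{eqW}, $(\p_t+A)W^\sigma\ge\mu-f$. Lemma~\ref{comparison} gives the second inequality for Type (II), and letting $t\to\infty$ gives the first. By \eqref{eqV}, $(\p_t+A)V^\sigma\ge-f=-\nu$ on $(0,\infty)\times E$. Since $V^\sigma(0)=u^\sigma\ge u$, the same lemma gives the second inequality for Type (I).

Let $\ell(x):=\inf_tL(t,x)\ge0$. Then $L=\ell+\int_0^t|\p_tL|$ for Type (I), and $L=\ell+\int_t^\infty|\p_tL|$ for Type (II). By Fubini's theorem, in both cases
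\[
\mathcal C(\sigma)=\iint L\,\eta^\sigma=\int\ell\,u^\sigma+\iint|\p_tL|\,w^\sigma .
\]
So \eqref{minimal} shows that $\tau$ is optimal.

Suppose that $\sigma$ is optimal too. Then $w^\sigma=w$ on the open set $\{\p_tL\ne0\}$, which is dense by strict monotonicity. Hence $w^\sigma=w$ everywhere, and $\eta^\sigma=\eta$ a.e. By \eqref{eqW}, $\rho^\sigma([0,t],\cdot)=\rho([0,t],\cdot)$ for a.e.\ $t$, so $\rho^\sigma=\rho$. Since $R$ is closed, it carries $\rho$. Therefore $(\sigma,X_\sigma)\in R$ a.s., and $\sigma\ge T$ on $\{\sigma>0\}$.

The events $\{\sigma>0\}$ and $\{\tau>0\}$ are known at time zero. On each of them, $X_0$ has distribution $\mu':=\mu-\rho(\{0\},\cdot)$. By the Markov property,
\[
\E^\mu[T;\sigma>0]=\E^{\mu'}T=\E^\mu[T;\tau>0]=\E^\mu\tau=\E^\mu\sigma .
\]
Hence $\sigma=T$ on $\{\sigma>0\}$. Thus $\sigma$, like $\tau$, stops the mass $\mu-\mu'$ at once and the mass $\mu'$ at time $T$. The two have the same joint law with $X$.
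\end{proof}

\section{Connection to the Stefan Problems}

\subsection{Weak solutions}
We use the notion of solution from \cite[Section 5]{CKKN}. The weight that appears there is at most $1$ and equals $1$ wherever there is ever liquid, so it may be replaced by the constant $1$.

\begin{definition}\label{def:weak}
Let $0\le\eta\in L^1\cap L^\infty((0,\infty)\times\R^d)$, with $\{\eta>0\}$ open. Suppose that the sets $\Omega_t:=\{\eta(t)>0\}$ are uniformly bounded, and are non-increasing for \eqref{St1} and non-decreasing for \eqref{St2}. Their limit $\Omega_0$ as $t\downarrow0$ is the \emph{initial domain}. Let $v(t)=\int_t^\infty\eta$ for \eqref{St1}, and $v(t)=\int_0^t\eta$ for \eqref{St2}. We call $(h,\eta)$ a \emph{weak solution} with initial temperature $\eta(0)=\eta_0$ if the following hold.
\begin{itemize}
\item[(i)] For every $t\ge0$, $Av(t)$ is a function, and $0\le-Av(t)\le1$ a.e.\ off $\Omega_t$.
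\item[(ii)] For $t=0$ and a.e.\ $t>0$, with the upper sign for \eqref{St1},
\[
h(t)=\eta(t)\mp\big(\chi_{\Omega_t}-\chi_{\Omega_t^c}\,Av(t)\big).
\]
\item[(iii)] $\iint(-h\,\p_t\varphi+\eta\,A\varphi)=\int h(0)\varphi(0)$ for all $\varphi\in C_c^\infty(\R^+\times\R^d)$.
\end{itemize}
A weak solution of \eqref{Sth} is a bounded $h$ satisfying (iii) with $\eta=(h-1)_+$.
\end{definition}

By integration in time, (iii) is equivalent to
\begin{equation}\label{integrated}
h(t)+A\int_0^t\eta(r)\,dr=h(0)\qquad\text{for a.e.\ }t .
\end{equation}
For the optimizers, we use the versions $\eta(t)=Q_t\mu$ and $\eta(t)=Q_t(\mu-f)_+$ found above. The next lemma shows that they meet the conditions on $\{\eta>0\}$.

\begin{lemma}\label{positive}
For both types, $\{\eta(t)>0\}=D_t$ for every $t>0$.
\end{lemma}

\begin{proof}
We know that $\eta(t)=0$ off $D_t$, and we may assume that $D_t\ne\emptyset$. Let $0<t'<t$, and let $U$ be open with $[t',t]\times U\subset D$. The Markov property gives
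\[
\eta(t,x)\ge\E^x[\eta(t',X_{t-t'});\,t-t'<\tau_U]\qquad\text{for }x\in U.
\]
So by Lemma~\ref{irred}, $\eta(t)>0$ on $U$ as soon as $\int_U\eta(t')>0$.

For Type (II), take $U=D_{t'}$, which carries $\eta(t')$. This shows first that the mass $\int\eta(r)$, which is positive for small $r$, is positive for all $r$. It then shows that $\eta(t)>0$ on $\bigcup_{t'<t}D_{t'}=D_t$.

For Type (I), take $U=D_t$. Since $\E^\mu(\tau-t)_+=\int w(t)>0$, the event $\{\tau>t\}$ has positive mass. On it, $X_{t-}=X_t\in U$ a.s. Hence $\int_U\eta(t')>0$ for $t'<t$ close to $t$.
\end{proof}

\subsection{The melting problem}

\begin{proof}[Proof of Theorem~\ref{th:melt}]
We use Section~\ref{sec:II} with $f\equiv1$. Part (b) follows from Lemmas~\ref{verify} and~\ref{comparison}. For (d), \eqref{tail} gives
\[
\|h(t)-\nu\|_1\le\|\eta(t)\|_1+\rho([t,\infty)\times\R^d)\le2\,\PP^\mu(\tau\ge t)\le2\|\mu\|_1e^{-\gamma(t-1)} .
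\]

(c) We have $\rho([0,t),\cdot)=\rho([0,t],\cdot)$ except for countably many $t$. So \eqref{eqW} is \eqref{integrated} with $h(0)=\mu$. By \eqref{sat}, $h=\eta+1$ a.e.\ on $D$, while $\eta=0$ and $0\le h\le1$ off $D$. Thus $\eta=(h-1)_+$, and $h$ solves \eqref{Sth}. For any initial data in $L^\infty(\R^d)$, that equation has exactly one bounded weak solution \cite[Theorem 2.3]{dTEV}; the uniqueness is due to \cite{GMP}.

(a) By Lemma~\ref{positive}, $\Omega_t=D_t$ for $t>0$. Letting $t\downarrow0$ in \eqref{sat} gives $\mu\wedge1=1$ a.e.\ on $\Omega_0$. Together with \eqref{start}, this shows that $\Omega_0=\{\mu>0\}$, so $\mu=\eta_0+\chi_{\Omega_0}$. Off $D_t$, both $\mu$ and $\eta(t)$ vanish, and \eqref{eqW} reads $-Aw(t)=\rho([0,t],\cdot)\in[0,1]$. With the identities in (c), this verifies Definition~\ref{def:weak}.

Let $(\tilde h,\tilde\eta)$ be any weak solution with $\tilde h(0)=\mu$, and let $v=\int_0^t\tilde\eta$. By \eqref{integrated}, $Av=\mu-\tilde h$ is bounded, so $v$ is continuous. Moreover
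\[
\p_tv+Av=\mu-(\tilde h-\tilde\eta)\ge\mu-1,
\]
with equality on $\{\tilde\eta>0\}$. The liquid region grows, so $v=0$ a.e.\ outside this set. Hence $v$ solves the obstacle problem in (b), and $v=w$.
\end{proof}

\subsection{The freezing problem}

\begin{proof}[Proof of Theorem~\ref{th:freeze}]
We use Section~\ref{sec:I} with $f=1-\chi_G$. The assumption on $G$ gives $\{\mu>0\}=\{\mu>f\}$. So (b) follows from \eqref{start} and Lemma~\ref{positive}, and in particular $E\ne\emptyset$. Part (c) follows from Lemma~\ref{verify}. Indeed, letting $t\to\infty$ in \eqref{duhamel} gives $w(0)=u=\int_0^\infty P_r(\mu-\nu)\,dr$. This is $(-\Delta)^{-s}(\mu-\nu)$, the usual Riesz potential when $2s<d$. We prove (a) in three steps.

\medskip

\emph{The insulated region.} Let $x\in G$. Choose disjoint open balls $B'\subset G$ and $B''\subset E$ with $x\in B'$. Since $\nu=0$ on $G$, we have $Au\ge0$ there, and Lemma~\ref{dynkin} gives $u(x)\ge\E^xu(X_{1\wedge\tau_{B'}})$. This is positive, by Lemma~\ref{irred} with $U=B'\cup B''$ and $F=B''$. So $u>0$ on $G$. By the same lemma,
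\[
w(t,x)\ge J_t(x,t\wedge\tau_G)\ge\E^x[u(X_t);t<\tau_G]>0\qquad\text{for all }t>0 .
\]
Thus $G\subset\Sigma(\eta)$. Conversely, no particle stops in $\Sigma(\eta)$, since $(\tau,X_\tau)\in R$. As $\Sigma(\eta)\subset E$, we get $f=\nu=0$ a.e.\ on $\Sigma(\eta)$. Hence $\Sigma(\eta)=G$.

\medskip

\emph{Existence.} By \eqref{eqV}, $h(t)=Aw(t)-\chi_G$. So \eqref{integrated} holds, with $h(0)=\mu-\nu-\chi_G$. On $D$ we have $Aw=\eta-f$, that is, $h=\eta-1$. Likewise $h(0)=\mu-1$ on $E$. Off $D_t$ we have $h(t)=Aw(t)=-\rho((t,\infty),\cdot)\in[-1,0]$. This includes $t=0$, because $\mu$ vanishes off $E$. Thus Definition~\ref{def:weak} holds with $\eta_0=\mu$.

\medskip

\emph{Uniqueness.} Let $(\tilde h,\tilde\eta)$ be a weak solution with $\tilde\eta(0)=\mu$ and $\Sigma(\tilde\eta)=G$. Let $\Omega_t$ and $v=\int_t^\infty\tilde\eta$ be as in Definition~\ref{def:weak}. We assume nothing about $\Omega_0$. By \eqref{integrated},
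\[
\tilde h(t)-Av(t)=\tilde h(0)-Av(0)=:H\qquad\text{for a.e.\ }t .
\]
Choose such times $t_n\to\infty$ at which (ii) holds and $\|\tilde\eta(t_n)\|_1\to0$. By (ii), $H=0$ a.e.\ off each $\Omega_{t_n}$, hence off $G$. On the open set $G$, we have $\tilde h(t_n)=\tilde\eta(t_n)-1\to-1$. Also $Av(t_n)\to0$ in distributions, because $\|v(t_n)\|_1\to0$. Therefore $H=-\chi_G$.

It follows that $Av=\tilde h+\chi_G$ is bounded, so $v$ is continuous. By (i) and (ii),
\begin{align*}
Av(0)=\tilde h(0)+\chi_G&\ge\mu-f,&&\text{with equality on }\Omega_0,\\
\p_tv+Av=\tilde h-\tilde\eta+\chi_G&\ge-f,&&\text{with equality on }\{\tilde\eta>0\}.
\end{align*}
The liquid region shrinks, so $v(t)=0$ a.e.\ off $\Omega_t$. Hence $v(0)$ solves \eqref{elliptic}, and $v$ solves \eqref{obstacle} with $g=-f$. By Lemma~\ref{comparison}, this determines $v$, and with it $\tilde\eta$ and $\tilde h$. This proves (a).

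\medskip

(d) When $f\equiv1$, \eqref{extinct} gives $w(t)=0$ for $t\ge\|u\|_\infty$. Any solution that vanishes in finite time has an empty insulated region, so uniqueness follows from (a).
\end{proof}

\appendix

\section{Irreducibility and Comparison}\label{app}

\begin{proof}[Proof of Lemma~\ref{irred}]
Take a density point $y\in F\setminus\{x\}$, and $\e>0$ such that $B_{3\e}(x)$ and $B_{3\e}(y)$ are disjoint subsets of $U$. We may assume that $F\subset B_\e(y)$. Write $X=x+Y+Z$, where the compound Poisson process $Z$ collects the jumps longer than $\kappa<\e$. Then $Y$ is a martingale independent of $Z$, with $\E|Y_t|^2=Ct\kappa^{2-2s}$. For small $\kappa$, Doob's inequality shows that $\sup_{r\le t}|Y_r|<\e$ with positive probability.

Given such a path $Y$, the set $F-x-Y_t$ has positive measure and lies outside $B_\e(0)$. So with positive probability $Z$ makes exactly one jump in $[0,t]$, and this jump lies in that set. Then $X$ stays in $B_\e(x)$ before the jump, stays in $B_{3\e}(y)$ from the jump to time $t$, and ends in $F$.
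\end{proof}

\begin{proof}[Proof of Lemma~\ref{comparison}]
Let $z=w-v$. Then $z(0)\le0$, and $(\p_t+A)z\le0$ on $\{z>0\}\subset\{w>0\}$. Suppose that $z(t_0,x_0)>0$. Fix $t_1>t_0$, let $N=\sup_{t\le t_1+1}z$, and take $\zeta$ as in Lemma~\ref{bump}. On $[0,t_1)\times\R^d$, put
\[
\Phi(t,x):=\frac{\e}{t_1-t}+N\big(1-\zeta(x/\lambda)\big).
\]
Choose $\e$ small and then $\lambda$ large, so that $\Phi(t_0,x_0)<z(t_0,x_0)$ and $(\p_t+A)\Phi>0$. Extend $z$ by $z(0)$ for $t<0$, and let $z_\kappa$ be its space-time mollification at scale $\kappa$.

For small $\kappa$, the function $z_\kappa-\Phi$ has a positive global maximum, attained in the compact set $\{\Phi\le N\}$. At that point $z_\kappa>\e/t_1$. By local uniform continuity, its closed $\kappa$-neighborhood lies in $\{z>0\}\subset\{t>0\}$ when $\kappa$ is small. At the maximum we then have
\[
0\ge(\p_t+A)z_\kappa\ge(\p_t+A)\Phi>0,
\]
a contradiction.

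Finally, let $z$ be the difference of two solutions of \eqref{elliptic}, and suppose that $\sup z>0$. Since $z$ vanishes at infinity, for small $\kappa$ the mollification $z_\kappa$ has a maximum point whose closed $\kappa$-neighborhood lies in $\{z>0\}$. There $Az_\kappa\le0$. But $Az_\kappa>0$ at a global maximum of the nonconstant function $z_\kappa$, by the integral formula for $A$.
\end{proof}

\end{document}
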